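\documentclass{amsart}

\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amssymb,amsmath,amsthm,mathtools,stmaryrd}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclarePairedDelimiter\jump{\llbracket}{\rrbracket}
\DeclareMathOperator{\tdiv}{div}
\DeclareMathOperator{\tcurl}{curl}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{An elementary existence proof for a model of the geodynamo}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
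Bedrossian, Schang and Weber proved that a whole-core model of the geodynamo has global weak solutions of Leray--Hopf type. The model couples a convecting, conducting fluid to a rotating, conducting inner core and to an unbounded insulator. We give a short proof of their theorem, for the same data and the same class of solutions. The central step is a piecewise $H^1$ estimate for the magnetic field when the permeability jumps. We derive it from the orthogonality of gradients and curls in $L^2(\R^3)$, with no Biot--Savart law and no elliptic regularity theory. Hopf's compactness argument then completes the construction.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Earth's magnetic field is believed to be maintained by convection of liquid metal between the solid inner core and the mantle. Simulations such as those of Glatzmaier and Roberts~\cite{GR} support this picture. Bedrossian, Schang and Weber~\cite{BSW} recently formulated a system of equations modeled on these simulations and showed that it has weak solutions on every time interval.

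The obstacle to a routine construction is that the energy controls only $B$ and $\tcurl(\mu^{-1}B)$ in $L^2$, where $B$ is the magnetic field and the permeability $\mu$ is discontinuous. The nonlinear terms call for a bound on the full gradient of $B$ in each material. In~\cite{BSW} this bound is obtained by reconstructing $B$ from its current and invoking the regularity theory of transmission problems. We show that it follows from two product rules and the Pythagorean theorem.

\subsection{Model Description}
Fix $0<R_i<R_o$ and set
\[
\Omega_i=\{|x|<R_i\},\quad \Omega_o=\{R_i<|x|<R_o\},\quad \Omega_e=\{|x|>R_o\},\quad \Omega_c=\{|x|<R_o\}.
\]
We call the inner core $\Omega_i$, the outer core $\Omega_o$ and the exterior $\Omega_e$ the three \emph{regions}. They are separated by $\Gamma=\partial\Omega_i\cup\partial\Omega_c$, whose unit normal is $n=\widehat x=x/|x|$. The permeability $\mu$ takes positive constant values $\mu_i,\mu_o,\mu_e$ in the three regions. The conductivity $\sigma$ takes positive constant values $\sigma_i,\sigma_o$ in the first two and vanishes in the third. The constants $\rho,\nu,\kappa,J>0$ are the density, the viscosity, the diffusivity and the moment of inertia of the inner core. The constants $g$ and $L$ measure gravity and rotation.

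The unknowns are the field $B$, the velocity $u$, the angular velocity $\omega$ of the inner core and the buoyancy $\theta$, together with a pressure $p$ and an exterior electric field $E$. Write $H=\mu^{-1}B$ and $D^S(u)=\frac12(\nabla u+\nabla u^T)$. The system of~\cite{BSW} is
\begin{equation}\label{eq:model}
\begin{aligned}
&\partial_tu+(u\cdot\nabla)u+\nabla p=\nu\Delta u+\rho^{-1}\tcurl H\times B+\theta g\widehat x-Le_3\times u &&\text{in }\Omega_o,\\
&\partial_t\theta+u\cdot\nabla\theta=\kappa\Delta\theta+f,\qquad \tdiv u=0 &&\text{in }\Omega_o,\\
&u=\omega\times x&&\text{in }\Omega_i,\\
&\partial_tB=\tcurl(u\times B-\sigma^{-1}\tcurl H),\qquad\tdiv B=0&&\text{in }\Omega_i\cup\Omega_o,\\
&\partial_tB=-\tcurl E,\qquad \tcurl B=0,\qquad \tdiv B=\tdiv E=0&&\text{in }\Omega_e,\\
&J\omega'+JLe_3\times\omega=\int_{\partial\Omega_i}x\times\bigl(2\rho\nu D^S(u)+\mu_o^{-1}B\otimes B\bigr)n\dd S.
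\end{aligned}
\end{equation}
The stress in the last line is taken from the fluid side; its isotropic part exerts no torque and is omitted. The interface conditions are
\begin{equation}\label{eq:interface}
\begin{aligned}
&\jump{B\cdot n}=0,\qquad\jump{n\times H}=0&&\text{on }\Gamma,\\
&u=\omega\times x,\qquad\nabla\theta\cdot n=f_b,\qquad\jump{\sigma^{-1}\tcurl H\times n}=0&&\text{on }\partial\Omega_i,\\
&u=0,\qquad\theta=\theta_b,\qquad E\times n=\sigma_o^{-1}\tcurl H\times n&&\text{on }\partial\Omega_c,
\end{aligned}
\end{equation}
where $\jump{\cdot}$ is the outer trace minus the inner trace, and $f,f_b,\theta_b$ are prescribed.

\subsection{Main Result}
We reprove the main theorem of~\cite{BSW}.

\begin{theorem}\label{thm:intro}
Let $T>0$. For initial data of finite energy, and for $f,f_b,\theta_b$ in the natural dual and trace spaces, the problem \eqref{eq:model}--\eqref{eq:interface} has a weak solution on $[0,T]$. This solution is weakly continuous in time, takes the given initial values and obeys the energy inequality at every time.
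\end{theorem}

The precise statement is Theorem~\ref{thm:existence}, which is Theorem~3.3 of~\cite{BSW}.

\subsection{Related Work}
The model, the function spaces, the notion of solution and the energy balance all come from~\cite{BSW}, which contains the only earlier proof of Theorem~\ref{thm:intro} known to us. There the magnetic estimate is proved by the method of Meir and Schmidt~\cite{MS}. A Biot--Savart field is corrected by the gradient of a potential in a Beppo-Levi space, and the potential is estimated by three localizations and a piecewise $H^2$ regularity theorem quoted from~\cite{Babuska}. Compactness of the Galerkin sequence comes from fractional time derivatives. The initial condition and weak continuity are then verified separately.

Piecewise $H^1$ estimates for magnetic fields go back to Ladyzhenskaya and Solonnikov~\cite{LS}. On bounded domains, Weber~\cite{Weber} proved piecewise regularity by difference quotients, and Melenk and W\"org\"otter~\cite{MW} proved it using parametrices for the curl and scalar transmission problems. For polyhedral interfaces, Costabel, Dauge and Nicaise~\cite{CDN} obtained an a priori estimate by an integration by parts weighted with the material coefficient.

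Only an a priori estimate is needed here, because the magnetic space of~\cite{BSW} consists of piecewise $H^1$ fields by definition. We follow the classical order of estimating tangential derivatives first and recovering the normal derivative from the equations (see~\cite{Nirenberg,Weber}). The simplification lies in the tangential step. For a field $\xi$ tangent to $\Gamma$, the transmission conditions make $\nabla(\xi\cdot H)$ orthogonal to $\tcurl(B\times\xi)$ on all of $\R^3$. This one relation handles both interfaces and the unbounded exterior. It requires no charts, no second derivatives of $B$ and no auxiliary boundary value problem.

The other ingredients are classical. We merge the fluid and rigid velocities as in~\cite{CST,BSW}, and we write the system as one evolution equation, as Sermange and Temam~\cite{ST} do for magnetohydrodynamics. The passage to the limit is that of Hopf~\cite{Hopf}, based on the Arzel\`a--Ascoli theorem and a lemma of Friedrichs. It gives convergence at every time, so the initial condition and weak continuity come with the limit. None of the works above is used as a black box. Beyond basic functional analysis and ODE theory, we use only the density, trace, divergence and Rellich--Kondrachov theorems for $H^1$.

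\subsection{Outline}
Section~\ref{sec:spaces} recalls the function spaces and proves the magnetic estimate. Section~\ref{sec:weak} defines weak solutions and constructs them. Appendix~\ref{sec:appendix} contains the short proof of Friedrichs' lemma.

\subsection{Notation}
A function on $\R^3$ is \emph{piecewise $H^1$} if it is in $H^1$ of each region. Spatial derivatives are taken region by region unless we call them distributional. An unlabeled norm $\norm{\cdot}$ is that of $L^2(\R^3)$, and $\langle\cdot,\cdot\rangle_\Omega$ is the inner product of $L^2(\Omega)$. Unlabeled brackets are duality pairings. We write $a\lesssim b$ for $a\le Cb$. Constants may depend on the physical parameters, the data and $T$, but never on the Galerkin index.

\section{Function spaces}\label{sec:spaces}
We use the spaces of~\cite{BSW}. For the buoyancy, fix any $\theta^c\in H^1(\Omega_o)$ with trace $\theta_b$ on $\partial\Omega_c$. It may be chosen to vanish near $\partial\Omega_i$, so that its normal derivative vanishes there as in~\cite{BSW}. The unknown $\tau=\theta-\theta^c$ is sought in
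\[
\TT^1=\{\tau\in H^1(\Omega_o):\tau|_{\partial\Omega_c}=0\},\qquad \TT^0=L^2(\Omega_o).
\]

For the velocity, let
\[
\UU^1=\{(u,\omega)\in H^1(\Omega_o)^3\times\R^3:\ \tdiv u=0,\ u|_{\partial\Omega_c}=0,\ u|_{\partial\Omega_i}=\omega\times x\},
\]
and let $\UU^0$ be its closure in $L^2(\Omega_o)^3\times\R^3$. We always extend $u$ to $\Omega_i$ by $\omega\times x$. For $(u,\omega)\in\UU^1$ the extension lies in $H^1_0(\Omega_c)^3$, is divergence free and is tangent to $\Gamma$. Also $D^S(u)=0$ in $\Omega_i$. Integration by parts and density give $\int\partial_ju_k\,\partial_ku_j=\int(\tdiv u)^2$ on $H^1_0(\Omega_c)^3$, with summation over $j,k$. Hence we have Korn's identity
\begin{equation}\label{eq:korn}
\norm{\nabla u}_{L^2(\Omega_c)}^2=2\norm{D^S(u)}_{L^2(\Omega_o)}^2.
\end{equation}

For the magnetic field, let $\BB^1$ consist of the piecewise $H^1$ fields $B=\mu H$ such that
\[
\tdiv B=0\ \text{in each region},\qquad\tcurl B=0\ \text{in }\Omega_e,\qquad\jump{B\cdot n}=0,\quad\jump{n\times H}=0\ \text{on }\Gamma,
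\]
and let $\BB^0$ be its closure in $L^2(\R^3)^3$. Integration by parts in each region shows that, for piecewise $H^1$ functions $\phi$ and fields $W$, the distributional gradient, divergence and curl on $\R^3$ are
\begin{equation}\label{eq:gluing}
\nabla\phi+\jump{\phi}n\,\delta_\Gamma,\qquad\tdiv W+\jump{W\cdot n}\,\delta_\Gamma,\qquad\tcurl W+\jump{n\times W}\,\delta_\Gamma,
\end{equation}
where $\delta_\Gamma$ is surface measure. The two jump conditions in $\BB^1$ therefore say that the distributions $\tdiv B$ and $\tcurl H$ belong to $L^2(\R^3)$, which is how they are phrased in~\cite{BSW}.

\begin{lemma}\label{lem:magnetic}
Every $B=\mu H\in\BB^1$ satisfies $\norm{\nabla B}\lesssim\norm{B}+\norm{\tcurl H}$.
\end{lemma}

We prove this in Section~\ref{sec:embedding}, after recording its consequences. Put $\YY^k=\BB^k\times\UU^k\times\TT^k$ for $k=0,1$. For $y=(B,(u,\omega),\tau)$ and $z=(A,(v,\alpha),\varphi)$, define
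\begin{align*}
\langle y,z\rangle_0&=\langle B,\mu^{-1}A\rangle_{\R^3}+\rho\langle u,v\rangle_{\Omega_o}+J\omega\cdot\alpha+\langle\tau,\varphi\rangle_{\Omega_o},\\
\cD(y,z)&=\langle\sigma^{-1}\tcurl\mu^{-1}B,\tcurl\mu^{-1}A\rangle_{\Omega_c}+2\rho\nu\langle D^S(u),D^S(v)\rangle_{\Omega_o}+\kappa\langle\nabla\tau,\nabla\varphi\rangle_{\Omega_o}.
\end{align*}
The norms of $\YY^0$ and $\YY^1$ are given by $\norm{y}_0^2=\langle y,y\rangle_0$ and $\norm{y}_1^2=\norm{y}_0^2+\cD(y,y)$. The norm of $(\YY^1)'$ is written $\norm{\cdot}_{-1}$.

By \eqref{eq:korn} and Lemma~\ref{lem:magnetic}, $\norm{y}_1$ is equivalent to the sum of $|\omega|$ and the $H^1$ norms of $B,u,\tau$ on their regions. The constraints defining $\YY^1$ are closed for these norms. Thus $\YY^1$ is a separable Hilbert space, and it is dense in $\YY^0$. We also use the seminorm
\[
|y|_*=\norm{B}_{L^4(\Omega_c)}+\norm{u}_{L^4(\Omega_c)}+|\omega|+\norm{\tau}_{L^4(\Omega_o)}.
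\]
Since $H^1$ embeds compactly in $L^4$ on $\Omega_i$ and on $\Omega_o$,
\begin{equation}\label{eq:rellich}
|y|_*\lesssim\norm{y}_1,\qquad\text{and}\qquad |y_k|_*\to0\ \text{ whenever }y_k\rightharpoonup0\text{ in }\YY^1.
\end{equation}

\subsection{Magnetic field embedding}\label{sec:embedding}

\begin{proof}[Proof of Lemma~\ref{lem:magnetic}]
Let $K=\norm{B}+\norm{\tcurl H}$. We write $O(K)$ for any term whose $L^2(\R^3)$ norm is at most $CK$, with $C$ independent of $B$.

\emph{Tangential derivatives.} Fix a smooth vector field $\xi$ on $\R^3$ such that $\xi$ and $\nabla\xi$ are bounded and $\xi\cdot n=0$ on $\Gamma$. On $\Gamma$, the function $\xi\cdot H$ involves only the tangential part of $H$, and $n\times(B\times\xi)=-(B\cdot n)\xi$. So neither of these jumps. By \eqref{eq:gluing}, $\xi\cdot H\in H^1(\R^3)$, and the $L^2$ field $\tcurl(B\times\xi)$ is a distributional curl on $\R^3$. Such a field is orthogonal to the gradients of test functions, hence by density to the gradients of all $H^1(\R^3)$ functions. Therefore
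\[
P=\mu^{1/2}\,\nabla(\xi\cdot H)\qquad\text{and}\qquad Q=\mu^{-1/2}\tcurl(B\times\xi)
\]
are orthogonal in $L^2(\R^3)$. In each region, the product rule and $\tdiv B=0$ give
\begin{align*}
\nabla(\xi\cdot H)&=(\xi\cdot\nabla)H+\xi\times\tcurl H+\textstyle\sum_jH_j\nabla\xi_j,\\
\tcurl(B\times\xi)&=(\xi\cdot\nabla)B+(\tdiv\xi)B-(B\cdot\nabla)\xi.
\end{align*}
Thus $P$ and $Q$ are both of the form $\mu^{-1/2}(\xi\cdot\nabla)B+O(K)$. By orthogonality $\norm{Q}\le\norm{P-Q}\lesssim K$, and so
\begin{equation}\label{eq:tangential}
(\xi\cdot\nabla)B=O(K).
\end{equation}

\emph{The normal derivative.} Fix $\eta\in C_c^\infty(\R^3)^3$ with $\eta=n$ on $\Gamma$, and set $w=(\eta\cdot\nabla)B$. The fields $\xi=e_k-\eta_k\eta$ are tangent to $\Gamma$, so \eqref{eq:tangential} gives
\begin{equation}\label{eq:rankone}
\partial_kB=\eta_kw+O(K),\qquad k=1,2,3.
\end{equation}
It follows that $\eta\cdot w=\tdiv B+O(K)$ and $\eta\times w=\tcurl B+O(K)$. Both are $O(K)$, since $\tdiv B=0$ and $\tcurl B=\mu\tcurl H$ in each region. The identity
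\[
|\eta|^2|w|^2=(\eta\cdot w)^2+|\eta\times w|^2
\]
now shows that $|\eta||w|=O(K)$, and \eqref{eq:rankone} yields $\nabla B=O(K)$.
\end{proof}

\begin{remark}
The two product rules are instances of Cartan's formula for the Lie derivative along $\xi$, with $H$ regarded as a one-form and $B$ as a closed two-form.
\end{remark}

\section{Weak solutions}\label{sec:weak}
The weak formulation of~\cite{BSW} arises from testing the equations for $B,u,\omega,\tau$ with $\mu^{-1}A,\rho v,\alpha,\varphi$, where $z=(A,(v,\alpha),\varphi)\in\YY^1$. The pressure, the electric field and the torque drop out, and the dissipative terms give $\cD$. We sort the remaining terms by their degree in $y=(B,(u,\omega),\tau)$. With $b(u,v,w)=\int_{\Omega_o}((u\cdot\nabla)v)\cdot w\dd x$, they are
\begin{align*}
\langle\cN(y),z\rangle&=\langle u\times B,\tcurl\mu^{-1}A\rangle_{\Omega_c}-\mu_o^{-1}b(B,v,B)+\rho\,b(u,v,u)+b(u,\varphi,\tau),\\
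\ell(y,z)&=\rho\langle\tau g\widehat x-Le_3\times u,v\rangle_{\Omega_o}-JL(e_3\times\omega)\cdot\alpha-b(u,\theta^c,\varphi),\\
\langle F(t),z\rangle&=\rho\langle\theta^cg\widehat x,v\rangle_{\Omega_o}-\kappa\langle\nabla\theta^c,\nabla\varphi\rangle_{\Omega_o}-\kappa\langle f_b,\varphi|_{\partial\Omega_i}\rangle+\langle f(t),\varphi\rangle.
\end{align*}

\begin{lemma}\label{lem:forms}
For $y,\tilde y,z\in\YY^1$,
\begin{gather}
|\ell(y,z)|\lesssim|y|_*|z|_*,\qquad\norm{\cN(y)-\cN(\tilde y)}_{-1}\lesssim(|y|_*+|\tilde y|_*)\,|y-\tilde y|_*,\label{eq:bounds}\\
\langle\cN(y),y\rangle=0.\label{eq:cancel}
\end{gather}
\end{lemma}

\begin{proof}
Each term of $\langle\cN(y),z\rangle$ integrates, within $\Omega_c$, two components of $y$ against a first derivative of $z$. The term $b(u,\theta^c,\varphi)$ integrates $u\varphi$ against $\nabla\theta^c\in L^2(\Omega_o)$, and the other terms of $\ell$ contain no derivatives. So \eqref{eq:bounds} follows from H\"older's inequality with exponents $4,4,2$.

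For \eqref{eq:cancel} we apply the divergence theorem on $\Omega_i$ and $\Omega_o$ to products of three $H^1$ functions. This is justified by smooth approximation, because $H^1$ embeds in $L^4$ and the trace is continuous into $L^3$ of the boundary. Since $\tdiv u=0$ and $u$ is tangent to $\Gamma$,
\[
2b(u,u,u)=\int_{\Omega_o}\tdiv(|u|^2u)\dd x=0,\qquad 2b(u,\tau,\tau)=\int_{\Omega_o}\tdiv(\tau^2u)\dd x=0.
\]
Next, $(u\times B)\cdot\tcurl H=\sum_{j,k}u_jB_k(\partial_jH_k-\partial_kH_j)$. In each of $\Omega_i$ and $\Omega_o$, the coefficient $\mu$ is constant and $\tdiv u=\tdiv B=0$, so
\[
(u\times B)\cdot\tcurl H-H\cdot(B\cdot\nabla)u=\tdiv\bigl(\tfrac12(B\cdot H)u-(u\cdot H)B\bigr).
\]
On $\Gamma$ the field in parentheses has normal component $-(u\cdot H)(B\cdot n)$. This vanishes on $\partial\Omega_c$. It does not jump across $\partial\Omega_i$, where the two traces of $u$ agree and are tangential. The right side therefore integrates to zero over $\Omega_c$. Finally, in $\Omega_i$ the vector $(B\cdot\nabla)u=\omega\times B$ is perpendicular to $H$. Hence $\langle u\times B,\tcurl H\rangle_{\Omega_c}=\mu_o^{-1}b(B,u,B)$.
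\end{proof}

\begin{definition}\label{def:weak}
A weak solution of \eqref{eq:model}--\eqref{eq:interface} with initial value $y_0\in\YY^0$ is a function $y\in L^\infty(0,T;\YY^0)\cap L^2(0,T;\YY^1)$ with the following properties.
\begin{enumerate}
\item For every $z\in C^1([0,T];\YY^1)$ with $z(T)=0$,
\begin{equation}\label{eq:weak}
\int_0^T\bigl(\cD(y,z)-\langle y,\partial_tz\rangle_0\bigr)\dd t=\langle y_0,z(0)\rangle_0+\int_0^T\bigl(\langle\cN(y)+F,z\rangle+\ell(y,z)\bigr)\dd t.
\end{equation}
\item For every $t\in[0,T]$,
\begin{equation}\label{eq:energy}
\frac12\norm{y(t)}_0^2+\int_0^t\cD(y,y)\dd s\le\frac12\norm{y_0}_0^2+\int_0^t\bigl(\ell(y,y)+\langle F,y\rangle\bigr)\dd s.
\end{equation}
\item The map $y:[0,T]\to\YY^0$ is weakly continuous, and $y(0)=y_0$.
\end{enumerate}
\end{definition}

\begin{remark}
This is Definition~3.1 of~\cite{BSW}. Its three equations are obtained from \eqref{eq:weak} by keeping one component of $z$ at a time. Its energy inequality is \eqref{eq:energy}, since the Coriolis terms vanish in $\ell(y,y)$. Our signs are those of the derivation and the Galerkin system in~\cite{BSW}. In the printed definition the terms containing the initial data have the opposite sign, a misprint that would force $y(0)=-y_0$. Similarly, we place $f_b$ on $\partial\Omega_i$, where the model and the weak formulation use it, although Theorem~3.3 there prints $\partial\Omega_c$.
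\end{remark}

\subsection{Existence}
We can now state Theorem~\ref{thm:intro} precisely.

\begin{theorem}\label{thm:existence}
Let $T>0$, $\theta_b\in H^{1/2}(\partial\Omega_c)$, $f_b\in H^{-1/2}(\partial\Omega_i)$ and $f\in L^2(0,T;(\TT^1)')$. For every $y_0=(B_0,(u_0,\omega_0),\tau_0)\in\BB^0\times\UU^0\times\TT^0$ there is a weak solution in the sense of Definition~\ref{def:weak}.
\end{theorem}

By the trace theorem, these hypotheses provide the extension $\theta^c$ and give $F\in L^2(0,T;(\YY^1)')$.

\subsubsection{Galerkin approximation}
Take a linearly independent sequence with dense span in $\YY^1$ and orthonormalize it in $\YY^0$. The result $(w_j)$ is an orthonormal basis of $\YY^0$ whose span is dense in $\YY^1$. Let $Y_m=\operatorname{span}(w_1,\dots,w_m)$, and let $P_m$ be the $\YY^0$-orthogonal projection onto $Y_m$. The following form of Friedrichs' lemma is deduced from \eqref{eq:rellich} in Appendix~\ref{sec:appendix}.

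\begin{lemma}\label{lem:friedrichs}
For every $\varepsilon>0$ there is $k\in\mathbb N$ such that
\[
|y|_*^2\le\varepsilon\norm{y}_1^2+k\norm{P_ky}_0^2\qquad\text{for all }y\in\YY^1.
\]
\end{lemma}

Define $y_m(t)\in Y_m$ by $y_m(0)=P_my_0$ and
\begin{equation}\label{eq:galerkin}
\langle\partial_ty_m,z\rangle_0+\cD(y_m,z)=\langle\cN(y_m)+F,z\rangle+\ell(y_m,z)\qquad\text{for all }z\in Y_m.
\end{equation}
For the coefficients $c_{mj}=\langle y_m,w_j\rangle_0$, $j\le m$, this is a system $c'=q(c)+h(t)$ with $q$ polynomial and $h\in L^2(0,T)$. Picard iteration gives an absolutely continuous local solution, which continues as long as it stays bounded.

\subsubsection{Galerkin energy}
Taking $z=y_m$ and using \eqref{eq:cancel}, we find
\begin{equation}\label{eq:galerkin-energy}
\frac12\frac{\mathrm d}{\mathrm dt}\norm{y_m}_0^2+\cD(y_m,y_m)=\ell(y_m,y_m)+\langle F,y_m\rangle.
\end{equation}
By \eqref{eq:bounds}, Lemma~\ref{lem:friedrichs} and Young's inequality, the right side is at most $\frac12\norm{y_m}_1^2+C\norm{y_m}_0^2+\norm{F}_{-1}^2$. Hence
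\[
\frac{\mathrm d}{\mathrm dt}\norm{y_m}_0^2+\norm{y_m}_1^2\le C\norm{y_m}_0^2+2\norm{F}_{-1}^2.
\]
Since $\norm{y_m(0)}_0\le\norm{y_0}_0$, Gr\"onwall's inequality shows that $y_m$ exists on $[0,T]$ and that
\begin{equation}\label{eq:uniform}
\sup_{0\le t\le T}\norm{y_m(t)}_0^2+\int_0^T\bigl(\norm{y_m}_1^2+\norm{F}_{-1}^2\bigr)\dd t\le M,
\end{equation}
with $M$ independent of $m$.

\subsubsection{Convergence of the approximations}

\begin{lemma}\label{lem:convergence}
There is a bounded, weakly continuous map $y:[0,T]\to\YY^0$ with $y(0)=y_0$ and $y\in L^2(0,T;\YY^1)$ such that, along a subsequence,
\begin{enumerate}
\item[(a)] $y_m(t)\rightharpoonup y(t)$ in $\YY^0$ for every $t\in[0,T]$;
\item[(b)] $y_m\rightharpoonup y$ in $L^2(0,T;\YY^1)$;
\item[(c)] $\int_0^T|y_m-y|_*^2\dd t\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $j$ and $\varepsilon>0$. For $m\ge j$, take $z=w_j$ in \eqref{eq:galerkin}. Using \eqref{eq:bounds} with $\tilde y=0$, and then Young's inequality, Lemma~\ref{lem:friedrichs} and \eqref{eq:uniform}, we get
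\[
|c_{mj}'|\le C_j\bigl(\norm{y_m}_1+|y_m|_*^2+\norm{F}_{-1}\bigr)\le\varepsilon\bigl(\norm{y_m}_1^2+\norm{F}_{-1}^2\bigr)+C_{j,\varepsilon}.
\]
Thus $|c_{mj}(t)-c_{mj}(s)|\le\varepsilon M+C_{j,\varepsilon}|t-s|$, so the bounded sequence $(c_{mj})_m$ is equicontinuous. By the Arzel\`a--Ascoli theorem and a diagonal argument, there is a subsequence along which, for every $j$, $c_{mj}$ converges uniformly to a continuous function $c_j$.

By Fatou's lemma $\sum_jc_j(t)^2\le M$, so $y(t)=\sum_jc_j(t)w_j$ is a bounded map into $\YY^0$. On bounded subsets of $\YY^0$, weak convergence is the same as convergence of each coefficient. This gives (a) and the weak continuity of $y$. Moreover $y(0)=\lim P_my_0=y_0$.

By \eqref{eq:uniform}, a further subsequence converges weakly in $L^2(0,T;\YY^1)$. Its limit has the coefficients $c_j$ almost everywhere, so it equals $y$. This is (b). Finally, Lemma~\ref{lem:friedrichs} gives
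\[
\int_0^T|y_m-y|_*^2\dd t\le4M\varepsilon+k\sum_{j=1}^k\int_0^T|c_{mj}-c_j|^2\dd t,
\]
where $k$ does not depend on $m$. Letting $m\to\infty$ and then $\varepsilon\to0$ proves (c).
\end{proof}

\subsubsection{Complete proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
The function $y$ of Lemma~\ref{lem:convergence} lies in the required spaces and has property (3) of Definition~\ref{def:weak}.

\emph{The weak formulation.} Let $z\in C^1([0,T];\YY^1)$ with $z(T)=0$. Put $z_m=\Pi_mz$, where $\Pi_m$ is the $\YY^1$-orthogonal projection onto $Y_m$. The contractions $\Pi_m$ converge to the identity pointwise on $\YY^1$, hence uniformly on the compact ranges of $z$ and $\partial_tz$. So $z_m\to z$ in $C^1([0,T];\YY^1)$. Testing \eqref{eq:galerkin} with $z_m(t)$ and integrating by parts in time gives \eqref{eq:weak} with $y_m,z_m,P_my_0$ in place of $y,z,y_0$. The terms containing the data converge, and so do the terms linear in $y_m$, by (b). The quadratic term converges because \eqref{eq:bounds}, \eqref{eq:rellich}, \eqref{eq:uniform} and (c) give
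\[
\int_0^T\norm{\cN(y_m)-\cN(y)}_{-1}\dd t\lesssim M^{1/2}\Bigl(\int_0^T|y_m-y|_*^2\dd t\Bigr)^{1/2}\to0.
\]
This proves \eqref{eq:weak}.

\emph{The energy inequality.} Fix $t\in[0,T]$ and integrate \eqref{eq:galerkin-energy}:
\[
\frac12\norm{y_m(t)}_0^2+\int_0^t\cD(y_m,y_m)\dd s=\frac12\norm{P_my_0}_0^2+\int_0^t\bigl(\ell(y_m,y_m)+\langle F,y_m\rangle\bigr)\dd s.
\]
The right side converges to that of \eqref{eq:energy}, by \eqref{eq:bounds} and (c) for the term with $\ell$, and by (b) for the term with $F$. The two terms on the left are continuous nonnegative quadratic forms on $\YY^0$ and on $L^2(0,T;\YY^1)$, respectively. They are therefore lower semicontinuous under the weak convergences (a) and (b), and \eqref{eq:energy} follows.
\end{proof}

\appendix
\section{Technical results}\label{sec:appendix}

\begin{proof}[Proof of Lemma~\ref{lem:friedrichs}]
Suppose that the claim fails for some $\varepsilon>0$. Then for every $k$ there is $z_k\in\YY^1$ with
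\[
1=|z_k|_*^2>\varepsilon\norm{z_k}_1^2+k\norm{P_kz_k}_0^2.
\]
The sequence $(z_k)$ is bounded in $\YY^1$, so a subsequence has a weak limit $z$. For $k\ge j$ we have $\langle z_k,w_j\rangle_0^2<1/k$. Hence $\langle z,w_j\rangle_0=0$ for every $j$, that is, $z=0$. By \eqref{eq:rellich}, $|z_k|_*\to0$ along the subsequence, a contradiction.
\end{proof}

\end{document}
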